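# A short proof of ℓ-integral non-abelian Lubin–Tate theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dat showed that the $\mathbb Z_\ell$-cohomology of the Lubin–Tate tower carries Langlands and Jacquet–Langlands correspondences for families of supercuspidal representations, and in particular for supercuspidal $\overline{\mathbb F}_\ell$-representations. We give a shorter derivation of this theorem from its $\overline{\mathbb Q}_\ell$-version. The geometry is reduced to one finite group acting at one finite level. The rings that parametrize the families are identified by Fourier inversion on a cyclic group. Surjectivity comes from the Galois action on $\ell$-power roots of unity.

**Contents.** 1. Main results. 2. The supercuspidal part of the integral cohomology. A. Projectivity at finite level. B. Blocks and their progenerators.

## 1. Main results

Let $K$ be a non-archimedean local field of any characteristic, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Put $G=\mathrm{GL}_d(K)$ and $G_n=1+\varpi^nM_d(\mathcal O)$. Let $D$ be the central division algebra over $K$ of invariant $1/d$, and $W$ the Weil group of $K$. For a prime $\ell\ne p$, put
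$$\Lambda=\mathbb Z_\ell^{\rm nr},\qquad k=\overline{\mathbb F}_\ell,\qquad E=\overline{\mathbb Q}_\ell ,$$
and fix a square root of $q$ in $E$. Representations are smooth, and $\operatorname{ind}$ is compact induction.

Let $\mathcal M_n=\coprod_{j\in\mathbb Z}\mathcal M_n^{(j)}$ be the geometric generic fibre of the Lubin–Tate space of height $d$ and level $n$. The group $G\times D^\times\times W$ acts on
$$H=\varinjlim_n H_c^{d-1}(\mathcal M_n,\mathbb Z_\ell)\otimes_{\mathbb Z_\ell}\Lambda ,$$
with the conventions of [D]. For a $\Lambda$-representation $\Pi$ of $G$, set
$$F(\Pi)=\operatorname{Hom}_{\Lambda G}(H,\Pi).$$
Our starting point is the same as that of [D].

**1.0.1 Fact** ([HT, Theorem B], [Bo], [Mi]). *For every irreducible cuspidal $E$-representation $\tilde\pi$ of $G$,*
$$F(\tilde\pi)\simeq\rho_E(\tilde\pi)\otimes\sigma'_E(\tilde\pi),\qquad \sigma'_E(\tilde\pi):=\sigma_E(\tilde\pi)(\tfrac{d-1}2),$$
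*where $\rho_E$ and $\sigma_E$ are the Jacquet–Langlands and Langlands correspondences. The map $\rho_E$ is an injection into the irreducible representations of $D^\times$. The map $\sigma_E$ is a bijection onto the irreducible $d$-dimensional representations of $W$. Both commute with unramified twists.*

Our purpose is to reprove the main theorem of [D], its Théorème 3, together with the form it takes modulo $\ell$, its Théorème 1.

### 1.1 Modulo ℓ

An irreducible $k$-representation is *supercuspidal* if it is not a subquotient of a representation parabolically induced from an irreducible representation of a proper Levi subgroup. We write $r_\ell$ for semisimplified reduction.

**Theorem A** ([D, Théorème 1]). *For $\pi$ an irreducible supercuspidal $k$-representation of $G$, the representation $F(\pi)$ of $D^\times\times W$ is irreducible. Write it as $\rho(\pi)\otimes\sigma(\pi)(\frac{d-1}2)$. Then, on isomorphism classes:*

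1. *$\sigma$ is a bijection onto the irreducible $d$-dimensional $k$-representations of $W$;*
2. *$\rho$ is injective;*
3. *every lift $\tilde\pi$ of $\pi$ to $E$ satisfies $\sigma(\pi)=r_\ell\,\sigma_E(\tilde\pi)$ and $\rho(\pi)=r_\ell\,\rho_E(\tilde\pi)$.*

Without their cohomological realization, these two correspondences are due to Vignéras [V2] and Dat [D2]. Bushnell and Henniart [BH] later deduced the compatibility of $\sigma_E$ with congruences from their explicit description of $\sigma_E$.

### 1.2 In families

Let $R$ be a noetherian $\Lambda$-algebra. An *$R$-family* is an $R$-representation with two properties:

- It becomes irreducible over every algebraically closed field over $R$.
- For $G$ and $D^\times$, its invariants under each open pro-$p$ subgroup are finitely generated projective over $R$. For $W$, the module itself is finitely generated projective.

A $\Lambda$-representation of $G$ is *supercuspidal* if each of its simple subquotients under $G^0=\ker(\operatorname{val}\circ\det)$ occurs in an irreducible supercuspidal $k$-representation. A family of rank $d$ for $W$ is *residually irreducible* if each of its simple subquotients as a $\Lambda$-representation of inertia occurs in an irreducible $d$-dimensional $k$-representation of $W$.

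These are the conventions of [D, 3.0.1, 3.2.5, 3.2.6]. The second one is implicit in the statement given there and explicit in its proof. It is automatic when every connected component of $\operatorname{Spec}R$ has a point of characteristic $\ell$ (see B.3.2). For $R=E$ it must be imposed, to match the first one.

**Theorem B** ([D, Théorème 3]). *There are exact functors*
$$\rho:\operatorname{Rep}_\Lambda(G)\to\operatorname{Rep}_\Lambda(D^\times),\qquad \sigma':\operatorname{Rep}_\Lambda(G)\to\operatorname{Rep}_\Lambda(W),$$
*compatible with every change of coefficient ring, such that for each noetherian $\Lambda$-algebra $R$:*

1. *$\sigma'$ is a bijection from classes of supercuspidal $R$-families for $G$ to classes of residually irreducible $R$-families of rank $d$ for $W$;*
2. *$\rho$ is an injection from classes of supercuspidal $R$-families for $G$ to classes of $R$-families for $D^\times$;*
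3. *for each supercuspidal $R$-family $\Pi$ there are an invertible $R$-module $M(\Pi)$ and an isomorphism*
$$F(\Pi)\otimes_RM(\Pi)\simeq\rho(\Pi)\otimes_R\sigma'(\Pi),$$
*both functorial in $(R,\Pi)$.*

We also recover the description of the supercuspidal part of $H$ (2.2.1) and the correspondence between deformations (2.4.3). The virtual statement for non-supercuspidal representations [D, Théorème 2] and the variants with fixed central character [D, Théorème 4 and §3.3] are neither used nor treated here.

The outline is Dat's: prove that the supercuspidal part of $H$ is projective, and use Morita theory to reduce it to a module of rank one. The steps are carried out differently.

- **Projectivity.** In [D] it rests on the perfectness of the cohomology complex over $G$, proved with the period map and the noetherianity of Hecke algebras. We need only a finite quotient of the group carrying a type. The idea that the cuspidal part of the nearby cycles lives at the supersingular points is Boyer's [Bo]; see also [HT] and [Mi]. The use of a free action to obtain projectivity goes back to Deligne and Lusztig [DL]. Unlike [Mi], we use global models, namely those that already underlie Fact 1.0.1.

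- **The rings.** In [D] three endomorphism rings are computed separately and then compared. This uses Deligne–Lusztig varieties for $G$, and types for $D^\times$ together with their behaviour under Jacquet–Langlands. We treat $D^\times$ and $W$ by a single counting lemma, which is the elementary half of the numerical criterion of [V2, 2.3] and [D2]. The ring for $G$ then follows from the divisibility of a trace. This use of a trace form is in the spirit of Broué [Br] and Li–Shotton [LS].

- **Surjectivity.** In [D] it is deduced from the virtual statement, hence from the classification of all irreducible $k$-representations of $G$. Remark 3.1.4 there raises the possibility of avoiding this. We avoid it by a rationality argument that involves only cuspidal representations.

Later work gives much more general results, notably the Langlands correspondence in families of Helm and Moss [HM] and the integral categorical equivalence of Zou [Z]. The latter builds on [HM] and on the theory of Fargues and Scholze. We use none of this. Besides Fact 1.0.1, we use the construction of cuspidal representations by types (B.1) and standard geometric facts (A.1).

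*Organization.* Section 2 proves the theorems. The geometric ingredient is proved in Appendix A, and the representation-theoretic ones in Appendix B. The appendices use only the notation of Section 2.

## 2. The supercuspidal part of the integral cohomology

Each $\Gamma\in\{G,D^\times,W\}$ has a natural surjection $\deg:\Gamma\to\mathbb Z$, with kernel $\Gamma^0$. An *inertial class* is an orbit of irreducible representations under twisting by characters of $\Gamma/\Gamma^0$.

For an irreducible $E$-representation $X$, let $t(X)$ be the number of such characters that fix $X$. By Clifford theory, $X|_{\Gamma^0}$ is a sum of $t(X)$ distinct irreducible conjugates, and any one of them determines the inertial class of $X$. The maps $\rho_E$ and $\sigma'_E$ preserve $t$ and are injective on inertial classes. We write $N_t$ for the largest power of $\ell$ dividing $q^t-1$.

**2.0.1 Summary of Appendix B.** Each inertial class $b$ of supercuspidal $k$-representations of $G$ defines a direct factor $\mathcal C_b$ of $\operatorname{Rep}_\Lambda(G)$. A representation $\Pi$ is supercuspidal exactly when it is the sum of its components $\Pi_b$.

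To $b$ are attached an integer $t$, an open subgroup $J\subset\mathrm{GL}_d(\mathcal O)$, and a block idempotent $e$ of some $\Lambda[J/G_n]$. This block has a single indecomposable projective module $Q$. Put $N=N_t$.

- **(G1)** $P=\operatorname{ind}_J^GQ$ is a progenerator of $\mathcal C_b$. Its endomorphism ring, graded by $\deg$, is $Z=Z_0[T^{\pm1}]$. Here $T$ has degree $t$, and $Z_0$ is a local finite free $\Lambda$-algebra with $Z_0\otimes E=E^N$.
- **(G2)** The sum of coordinates $\operatorname{Tr}:E^N\to E$ maps $Z_0$ into $N\Lambda$.
- **(G3)** The irreducible $E$-representations in $\mathcal C_b$ are the $\Pi_x=P\otimes_{Z,x}E$, for $x:Z\to E$. They are cuspidal and $t(\Pi_x)=t$. Two of them are inertially equivalent if and only if the two points agree on $Z_0$.

For $\Gamma=D^\times$ or $W$, let $\Gamma'$ be the kernel of the maximal pro-$\ell$ quotient of $\Gamma^0$. For an irreducible representation $\theta$ of $\Gamma'$, let $\Gamma_\theta$ be its stabilizer and put $\Delta=\Gamma_\theta/\Gamma'$. Define $f>0$ by $\deg\Gamma_\theta=f\mathbb Z$.

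- **(C1)** $\theta$ extends to a representation of $\Gamma_\theta$ on a free $\Lambda$-module. The category $\operatorname{Rep}_\Lambda(\Gamma)$ is a product of factors $\mathcal C_\theta$ indexed by the conjugacy classes of $\theta$. The functor
$$\Phi_\theta(M)=\operatorname{ind}_{\Gamma_\theta}^\Gamma(\theta\otimes M)$$
is an equivalence $\operatorname{Rep}_\Lambda(\Delta)\to\mathcal C_\theta$, with inverse $\operatorname{Hom}_{\Gamma'}(\theta,-)$.
- **(C2)** $\Delta^{\rm ab}=A\times\varphi^{\mathbb Z}$, where $\deg\varphi=f$ and $A$ is cyclic of order dividing $N_f$. If $\Gamma=W$, then $|A|=N_f$.
- **(C3)** Suppose $\mathcal C_\theta$ contains $N_t$ inertially inequivalent irreducible $E$-representations $X_i$, all with $t(X_i)=t$. Then $f=t$, $|A|=N_t$, and $X_i=\Phi_\theta(\alpha_i)$ for characters $\alpha_i$ of $\Delta$ with distinct restrictions to $A$.

### 2.1 Projectivity and its consequences

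Fix $b$. The decomposition of $\mathcal M_n$ gives a grading $H=\bigoplus_j H_j$. We index it so that $g\in G$ shifts it by $\deg g$. An element $\gamma$ of $D^\times$ or $W$ shifts it by $\pm\deg\gamma$.

**2.1.1 Proposition.** *As a representation of $G$, $H_b$ is a finite direct sum of copies of $P$.*

*Proof.* By B.2.2 and B.2.3, the restriction of $H_b$ to $G^0$ is a direct sum of pieces indexed by $(j,i)\in\mathbb Z\times\mathbb Z/t$. The piece $(j,0)$ is $\operatorname{ind}_J^{G^0}(eH_j)$, and an element of degree one maps the piece $(j,i)$ onto the piece $(j+1,i+1)$. Hence
$$H_b\simeq\bigoplus_{j=0}^{t-1}\operatorname{ind}_J^G(eH_j).$$
By B.2.1, the idempotent $e$ satisfies the hypothesis of Proposition A.2.1. So each $eH_j$ is finitely generated and projective, and is therefore a finite sum of copies of $Q$. ∎

**2.1.2** Put $V=F(P)$. By the proposition, $V$ is a free $Z$-module of finite rank, with a $Z$-linear action of $D^\times\times W$. The proposition also shows that composition and evaluation give equivariant isomorphisms
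$$V\otimes_Z\operatorname{Hom}_G(P,\Pi)\xrightarrow{\sim}F(\Pi)\quad(\Pi\in\mathcal C_b),\qquad P\otimes_Z\operatorname{Hom}_Z(V,Z)\xrightarrow{\sim}H_b. \tag{1}$$
In particular, for every $x:Z\to E$,
$$V\otimes_{Z,x}E\simeq\rho_E(\Pi_x)\otimes\sigma'_E(\Pi_x). \tag{2}$$
The module $V$ embeds in the product of these fibres, and the $\Pi_x$ lie in finitely many inertial classes. So $V$ is a smooth representation of $D^\times\times W$.

Since $H_b$ is finitely generated over $G$, every element of $V$ is a finite sum of homogeneous maps. Thus $V$ is a graded $Z$-module, and $\gamma$ in $D^\times$ or $W$ shifts its grading by $\pm\deg\gamma$.

### 2.2 Explicit description

**2.2.1 Theorem.** *For $\Gamma=D^\times$ and $\Gamma=W$ there are a representation $\theta_\Gamma$ as in (C1) and a character $\alpha_\Gamma:\Delta_\Gamma\to Z^\times$ with the following properties.*

1. *$\alpha_\Gamma$ induces an isomorphism $\Lambda[\Delta_\Gamma^{\rm ab}]\xrightarrow{\sim}Z$.*
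2. *$V\simeq V_D\otimes_ZV_W$, where $V_\Gamma=\Phi_{\theta_\Gamma}(Z)$ and $\Delta_\Gamma$ acts on $Z$ through $\alpha_\Gamma$.*
3. *$V_D\otimes_{Z,x}E\simeq\rho_E(\Pi_x)$ and $V_W\otimes_{Z,x}E\simeq\sigma'_E(\Pi_x)$ for every $x:Z\to E$.*

*Consequently $H_b\simeq P\otimes_ZV_D^*\otimes_ZV_W^*$, where $^*$ denotes the $Z$-dual.*

*Proof. First step: reduction to rank one.* Decompose $V$ according to the factors $\mathcal C_\theta$ of both groups. Each summand is projective over $Z$, and has constant rank because $\operatorname{Spec}Z$ is connected. The fibres (2) are irreducible, so exactly one summand is nonzero. Let $(\theta_D,\theta_W)$ be its index. By (C1), $V$ is obtained by applying $\Phi_{\theta_D}$ and $\Phi_{\theta_W}$ to
$$L=\operatorname{Hom}_{(D^\times)'\times W'}(\theta_D\otimes\theta_W,\,V).$$
The groups $\Gamma'$ have pro-order prime to $\ell$. So $L$ is a finitely generated projective graded $Z$-module, and its formation commutes with specialization. It is free, because $L=\bigoplus_{j=0}^{t-1}Z\otimes_{Z_0}L_j$ and each $L_j$ is projective over the local ring $Z_0$.

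By (G3), the $\rho_E(\Pi_x)$ form $N_t$ inertial classes with invariant $t$, and they all lie in $\mathcal C_{\theta_D}$. The same holds for the $\sigma'_E(\Pi_x)$ in $\mathcal C_{\theta_W}$. So (C3) applies to both groups. It shows that $f=t$ and $|A|=N$ for both, and that $L\otimes_{Z,x}E$ has dimension one.

Hence $L\simeq Z$, and $\Delta_\Gamma$ acts on $L$ through a character $\alpha_\Gamma$. This proves assertion 2. Assertion 3 follows from (2), since an irreducible external tensor product determines its factors.

*Second step: Fourier inversion.* Fix $\Gamma$ and drop it from the notation. An element $\gamma\in\Delta$ shifts the grading of $L$ by $\pm\deg\gamma$. Therefore
$$\alpha(A)\subset Z_0^\times,\qquad \alpha(\varphi)\in Z_0^\times\, T^{\pm1}.$$
It remains to show that $\alpha:\Lambda[A]\to Z_0$ is bijective.

By (G3) and (C3), the $N$ coordinates of $Z_0\otimes E=E^N$ restrict to the $N$ characters of $A$. So $E[A]\to Z_0\otimes E$ is bijective. Write $z\in Z_0$ as $\sum_{a\in A}c_a\,\alpha(a)$ with $c_a\in E$. Orthogonality of characters gives
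$$c_a=\frac1N\operatorname{Tr}\bigl(z\,\alpha(a)^{-1}\bigr),$$
and this lies in $\Lambda$ by (G2). This proves assertion 1. The description of $H_b$ follows from (1). ∎

### 2.3 Matching the blocks

Write $\theta_\Gamma(b)$ for the conjugacy class given by 2.2.1. For $\theta$ an irreducible representation of $W'$, put $d_\theta=[W:W_\theta]\dim\theta$.

**2.3.1 Proposition.** *The maps $b\mapsto\theta_D(b)$ and $b\mapsto\theta_W(b)$ are injective. The image of the second is the set of classes $\theta$ with $d_\theta=d$.*

*Proof.* By 2.2.1, $\rho_E$ maps the irreducible $E$-representations in $\mathcal C_b$ onto the set of all $\Phi_{\theta_D(b)}(\alpha)$, where $\alpha$ is an $E$-character of $\Delta$. Since $\rho_E$ is injective, $\theta_D(b)$ determines $b$. The same argument applies to $W$, and also shows that $d_{\theta_W(b)}=d$.

Conversely, suppose $d_\theta=d$. By (C2), choose a character $\psi$ of $A$ of exact order $N_f$, and extend it to $\Delta$ by $\psi(\varphi)=1$. The representation $\Phi_\theta(\psi)$ is irreducible of dimension $d$, with invariant $t=f$. So it equals $\sigma'_E(\tilde\pi)$ for a cuspidal $\tilde\pi$ with $t(\tilde\pi)=f$.

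By B.1, $\tilde\pi|_{G^0}$ contains an irreducible representation $\operatorname{ind}_J^{G^0}(\kappa\otimes\tau_\chi)$. Here $\kappa$ is defined over $\Lambda$, and $\tau_\chi$ is the cuspidal representation of $\mathrm{GL}_m(\mathbb F_{q_1})$ attached to a regular character $\chi$ of $\mathbb F_{q_1^m}^\times=\mathbb F_{q^f}^\times$. Write $\chi=\chi'\chi''$, with $\chi'$ of order prime to $\ell$ and $\chi''$ of order dividing $N_f$. We claim that $\chi'$ is regular.

Let $u$ be a power of $q_1$ with $\chi'^u=\chi'$. Choose $\gamma\in\operatorname{Gal}(E/\mathbb Q_\ell^{\rm nr})$ acting on $\ell$-power roots of unity by $\zeta\mapsto\zeta^u$. Then
$$\gamma\chi=\chi'\chi''^u=\chi^u,$$
so $\gamma\tau_\chi\simeq\tau_\chi$. Hence $\gamma\tilde\pi$ is inertially equivalent to $\tilde\pi$.

Since $H$ is a $\Lambda$-module, $F(\gamma\tilde\pi)=\gamma F(\tilde\pi)$. Since $\theta$ is defined over $\Lambda$, it follows that $\sigma'_E(\gamma\tilde\pi)=\Phi_\theta(\psi^u)$. So $\Phi_\theta(\psi^u)$ and $\Phi_\theta(\psi)$ are inertially equivalent, and applying $\operatorname{Hom}_{W'}(\theta,-)$ gives $\psi^u=\psi$. Thus $u\equiv1\pmod{N_f}$, and so $\chi^u=\chi$.

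This shows that $\chi'$ has the same Frobenius stabilizer as $\chi$, which proves the claim. By B.1, the reduction of $\kappa\otimes\tau_\chi$ is then the type of a supercuspidal class $b$. By B.2, $\tilde\pi$ lies in $\mathcal C_b$. Therefore $\theta$ is conjugate to $\theta_W(b)$. ∎

### 2.4 The correspondences

**2.4.1 Proof of Theorem B.** Put $M_b(\Pi)=\operatorname{Hom}_G(P_b,\Pi)$, and define
$$\rho(\Pi)=\bigoplus_bV_{D,b}\otimes_{Z_b}M_b(\Pi),\qquad \sigma'(\Pi)=\bigoplus_bV_{W,b}\otimes_{Z_b}M_b(\Pi).$$
These functors are exact and commute with direct sums, so they commute with change of coefficient ring. On $\mathcal C_b$, each is the fully faithful composite
$$\mathcal C_b\simeq\operatorname{Mod}(Z_b)\simeq\operatorname{Rep}_\Lambda(\Delta^{\rm ab})\subset\operatorname{Rep}_\Lambda(\Delta)\simeq\mathcal C_{\theta_\Gamma(b)}. \tag{3}$$
As $R$ is noetherian, we may assume that $\operatorname{Spec}R$ is connected.

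*Families for $G$.* Let $\Pi$ be a supercuspidal $R$-family. Each $M_b(\Pi)=\operatorname{Hom}_J(Q,\Pi)$ is a direct summand of some $\Pi^{G_n}$, so it is projective of constant finite rank over $R$. A geometric fibre of $\Pi$ is irreducible, and the rings $Z_b$ are commutative. So exactly one $M_b(\Pi)$ is nonzero, and it has rank one. Call it $M(\Pi)$.

Conversely, let $M$ be an invertible $R$-module on which $Z=Z_b$ acts through a $\Lambda$-algebra map $Z\to R$. The geometric fibres of $P\otimes_ZM$ are irreducible by (G1). For an open pro-$p$ subgroup $B$ we have $(P\otimes_ZM)^B=P^B\otimes_ZM$. The module
$$P^B=\operatorname{Hom}_G\bigl((\operatorname{ind}_B^G\Lambda)_b,\,P\bigr)$$
is finitely generated projective over $Z$, because $(\operatorname{ind}_B^G\Lambda)_b$ is a direct summand of some $P^r$. So $P\otimes_ZM$ is a family.

*Assertions 1 and 2.* For $M$ invertible, $\Phi_\theta(M)$ is finitely generated projective over $R$ and has irreducible geometric fibres. So $\rho(\Pi)$ and $\sigma'(\Pi)$ are families. The second has rank $d$, and is residually irreducible by B.3.2. Injectivity follows from (3) and 2.3.1.

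Let $\Sigma$ be a residually irreducible family of rank $d$ for $W$. Its components in the $\mathcal C_\theta$ have constant rank, so only one is nonzero. Thus $\Sigma=\Phi_\theta(M)$ with $M$ finitely generated projective. By B.3.2 we have $d_\theta=d$. Hence $M$ is invertible, and $\Delta$ acts on it through $\Delta^{\rm ab}$. By 2.3.1, $\theta=\theta_W(b)$ for some $b$, and then $\Sigma\simeq\sigma'(P_b\otimes_{Z_b}M)$.

*Assertion 3.* Put $M=M(\Pi)$. By (1) and 2.2.1,
$$F(\Pi)\otimes_RM\simeq(V_D\otimes_ZV_W)\otimes_Z(M\otimes_RM)\simeq\rho(\Pi)\otimes_R\sigma'(\Pi).\qquad∎$$

**2.4.2 Proof of Theorem A.** Take $R=k$ in Theorem B and put $\sigma(\pi)=\sigma'(\pi)(\frac{1-d}2)$. This gives everything except assertion 3.

Let $b$ be the class of $\pi$, and let $\Pi$ be an admissible $\overline{\mathbb Z}_\ell$-lattice in a lift $\tilde\pi$. The module $M_b(\Pi)$ is finite free with reduction $M_b(\pi)$, so it has rank one. Hence $\tilde\pi=\Pi_x$ for a point $x:Z_b\to\overline{\mathbb Z}_\ell$ whose reduction corresponds to $\pi$. By 2.2.1, the specializations of $V_D$ and $V_W$ at $x$ are lattices in $\rho_E(\tilde\pi)$ and $\sigma'_E(\tilde\pi)$. Their reductions are $\rho(\pi)$ and $\sigma'(\pi)$. ∎

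**2.4.3 Corollary.** *Let $\pi$ be as in Theorem A, and let $R$ be a complete noetherian local $\Lambda$-algebra with residue field $k$. Then $\rho$ and $\sigma'$ are equivalences from the groupoid of admissible flat lifts of $\pi$ to $R$ onto the groupoids of lifts of $\rho(\pi)$ and of $\sigma'(\pi)$.*

*Proof.* By Nakayama's lemma, a lift lies in the same direct factor as its reduction. The module attached to it by (G1) or (C1) is then free of rank one over $R$. Any action of $\Delta$ on such a module factors through $\Delta^{\rm ab}$, so (3) gives the result. ∎

## A. Projectivity at finite level

Fix $n\ge1$ and write $\mathcal M=\mathcal M_n^{(0)}$. Cohomology with coefficients in $\Lambda$ or $k$ is obtained by extension of scalars from $\mathbb Z_\ell$ or from a large enough finite field.

### A.1 Geometric facts

**A.1.1 The tower** ([St, §2], [D1, §3]). The space $\mathcal M$ is smooth of dimension $d-1$. It is a Galois étale cover of $\mathcal M_0^{(0)}$ with group $\mathrm{GL}_d(\mathcal O/\varpi^n)$, and each $\mathcal M_n^{(j)}$ is equivariantly isomorphic to it. The groups $H_c^i(\mathcal M,\Lambda)$ are finitely generated and satisfy the universal coefficient formula. Moreover $H_j^{G_n}=H_c^{d-1}(\mathcal M_n^{(j)},\Lambda)$.

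**A.1.2 Deformations** ([Dr, Proposition 4.5]). Let $\mathcal G$ be a one-dimensional divisible $\mathcal O$-module of height $d$ over $\overline{\mathbb F}_q$, whose connected part $\mathcal G^\circ$ has height $h\geq1$. The kernel $C_y$ of a level $n$ structure $y$ on $\mathcal G$ is a direct summand of rank $h$ in $(\varpi^{-n}\mathcal O/\mathcal O)^d$. Passing to the connected part, and restricting the level structure to $C_y$, gives a morphism
$$\operatorname{Def}(\mathcal G,y)\longrightarrow\operatorname{Def}(\mathcal G^\circ,y|_{C_y}).$$
The ring of the source is a power series ring in $d-h$ variables over the ring of the target.

**A.1.3 Global models** ([HT, §III.4] in characteristic $0$; [Dr, §5] and [Bo] in characteristic $p$). There is a finite morphism $\nu:X_n\to X_0$ of schemes of finite type over $\widehat{\mathcal O^{\rm nr}}$, with an action of $\mathrm{GL}_d(\mathcal O/\varpi^n)$ on $X_n$ over $X_0$, such that:

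- the generic fibre of $X_n$ is smooth of pure dimension $d-1$;
- to each closed point $x$ of the special fibre of $X_0$ is attached a module $\mathcal G_x$ as in A.1.2, and the completion of $X_n$ along $\nu^{-1}(x)$ is equivariantly isomorphic to $\coprod_y\operatorname{Def}(\mathcal G_x,y)$;
- the *supersingular* points, those where $\mathcal G_x$ is connected, form a finite non-empty set.

**A.1.4 Cohomology.** The shifted nearby cycles $R\Psi(k)[d-1]$ of $X_n$ form a perverse sheaf [Il, §4]. The stalk of $R\Psi(k)$ at a closed point is canonically the cohomology of the geometric generic fibre of the completion at that point [Be2, §3].

From [Be1] we use Poincaré duality and the invariance of cohomology under product with an open polydisc. We also use that a paracompact analytic space of dimension $r$ over an algebraically closed field has $\ell$-cohomological dimension at most $2r$.

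### A.2 The projectivity statement

Let $G_n\subset J\subset\mathrm{GL}_d(\mathcal O)$ be a subgroup, and put $\bar J=J/G_n$. If $U$ is the unipotent radical of a proper parabolic subgroup of $G$, the image of $J\cap U$ in $\bar J$ is a $p$-group. Let $e_U\in\Lambda[\bar J]$ be its averaging idempotent.

**A.2.1 Proposition.** *Let $e$ be a central idempotent of $\Lambda[\bar J]$ such that $e\,e_U=0$ for every such $U$. Then $eH_c^i(\mathcal M,\Lambda)$ is zero for $i\ne d-1$, and is a finitely generated projective $\Lambda[\bar J]$-module for $i=d-1$.*

*Proof. First step: $eH^i(\mathcal M,k)=0$ for $i\ne d-1$.* Since $\nu$ is finite, $\nu_*R\Psi(k)[d-1]$ is perverse. So is its direct summand $\mathcal F$ cut out by $e$.

Let $x$ be a closed point that is not supersingular, and let $y$ lie above $x$. Lift $C_y$ to a direct summand of $\mathcal O^d$. It spans a nonzero proper subspace of $K^d$. Let $U$ be the unipotent radical of the stabilizer of this subspace.

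The group $J\cap U$ acts trivially on $C_y$ and on the quotient by $C_y$. So it fixes $y$, and the morphism of A.1.2 is invariant under it. On generic fibres, that morphism is the projection from a product with an open polydisc, so it induces an isomorphism on cohomology. Hence $J\cap U$ acts trivially on $R^i\Psi(k)_y$.

It follows that $e$ kills each summand of $(\nu_*R^i\Psi(k))_x=\bigoplus_yR^i\Psi(k)_y$. So $\mathcal F$ is supported on the finite set of supersingular points. A perverse sheaf with finite support is concentrated in degree $0$. At a supersingular point, the stalk of $\mathcal F$ has cohomology $eH^{i+d-1}(\mathcal M,k)$ in degree $i$. This gives the claim.

*Second step: $eH^{d-1}(\mathcal M,k)$ is projective over $k[\bar J]$.* Let $X$ be a simple $k[\bar J]$-module with $eX=X$. As $\bar J$ acts freely on $\mathcal M$, the dual of $X$ defines a local system $\mathcal L$ on $\mathcal M/\bar J$. By the first step, the Hochschild–Serre spectral sequence reduces to isomorphisms
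$$\operatorname{Ext}^a_{k[\bar J]}\bigl(X,\,eH^{d-1}(\mathcal M,k)\bigr)\simeq H^{a+d-1}(\mathcal M/\bar J,\mathcal L).$$
The right side vanishes for $a>d-1$. So $eH^{d-1}(\mathcal M,k)$ has finite injective dimension. Over the self-injective algebra $k[\bar J]$, this forces it to be projective.

*Third step: compact supports and integral coefficients.* The image of $e$ under $g\mapsto g^{-1}$ satisfies the same hypothesis as $e$. Apply the first two steps to it and use Poincaré duality. We find that $eH_c^i(\mathcal M,k)$ is zero for $i\ne d-1$ and projective for $i=d-1$. Now consider the exact sequences
$$0\to eH_c^i(\mathcal M,\Lambda)/\ell\to eH_c^i(\mathcal M,k)\to eH_c^{i+1}(\mathcal M,\Lambda)[\ell]\to0 .$$
By Nakayama's lemma, $eH_c^i(\mathcal M,\Lambda)=0$ for $i\ne d-1$. The sequences for $i=d-2$ and $i=d-1$ show that $eH_c^{d-1}(\mathcal M,\Lambda)$ is $\Lambda$-free with projective reduction. It is therefore projective. ∎

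## B. Blocks and their progenerators

We prove the assertions of 2.0.1. The block decompositions are known [D, Appendix B], and we include proofs. The following standard lemma is used twice.

**B.0.1 Lemma.** *Let $\xi:\Gamma\to\mathrm{GL}_r(E)$ be a representation of a group, with $\det\xi(\Gamma)\subset\Lambda^\times$. Suppose that its restriction to a normal subgroup $\Gamma'$ is irreducible, with finite image of order prime to $\ell$. Then $\xi$ is defined over $\Lambda$.*

*Proof.* The hypothesis on $\Gamma'$ implies that $\ell\nmid r$ and that, after conjugation, $\xi(\Gamma')$ spans $M_r(\Lambda)$ over $\Lambda$. Each $\xi(g)$ normalizes this algebra, so $\xi(g)\in c\,\mathrm{GL}_r(\Lambda)$ for some $c\in E^\times$. Taking determinants gives $c^r\in\Lambda^\times$, and Hensel's lemma gives $c\in\Lambda^\times$. ∎

### B.1 Cuspidal representations

**B.1.1 Fact** (Green, Dipper, James; see [V1, III.2] or [Sé, §2.2]). Call a character $\chi:\mathbb F_{q_1^m}^\times\to E^\times$ *regular* if its orbit under $\chi\mapsto\chi^{q_1}$ has $m$ elements. Let $\chi'$ denote its part of order prime to $\ell$.

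- The orbits of regular characters parametrize the irreducible cuspidal $E$-representations $\tau_\chi$ of $\mathrm{GL}_m(\mathbb F_{q_1})$, compatibly with $\operatorname{Aut}(E)$. Their dimension is $\prod_{i=1}^{m-1}(q_1^i-1)$.
- The reductions of the $\tau_\chi$ are irreducible, and they are exactly the irreducible cuspidal $k$-representations. Two of them are isomorphic if and only if the characters $\chi'$ lie in the same orbit.
- The reduction of $\tau_\chi$ is supercuspidal if and only if $\chi'$ is regular.

**B.1.2 Fact** ([BK], [V1, III.5]; see also [MS1, Proposition 3.1, Théorème 3.11] and [MS2, Proposition 6.10]). There is a collection of data $(\mathbf J,J,J^1,\kappa)$ of the following kind. The group $\mathbf J\subset G$ is open and compact modulo the centre, and $J=\mathbf J\cap G^0$ lies in $\mathrm{GL}_d(\mathcal O)$. The group $J^1$ is an open normal pro-$p$ subgroup of $J$, with
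$$J/J^1\simeq\mathrm{GL}_m(\mathbb F_{q_1}),\qquad q_1^m=q^t,\qquad t=[G:\mathbf JG^0].$$
Finally, $\kappa$ is an $E$-representation of $J$ that is irreducible on $J^1$. Over $E$, and over $k$ after reducing $\kappa$, the following statements hold.

- For $\tau$ an irreducible cuspidal representation of $J/J^1$, the set of elements of $G$ that intertwine $\kappa\otimes\tau$ is $\mathbf J$. The representation $\kappa\otimes\tau$ extends to $\mathbf J$, and each extension compactly induces to an irreducible admissible cuspidal representation of $G$.
- Every irreducible cuspidal representation of $G$ arises in this way.
- Over $k$, the induced representation is supercuspidal if and only if $\tau$ is.

By Mackey's formula, the restriction of such an induced representation to $G^0$ is the sum of $t$ conjugates of $\operatorname{ind}_J^{G^0}(\kappa\otimes\tau)$. This restriction is semisimple, so the intertwining property shows that these conjugates are irreducible and pairwise non-isomorphic.

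Twisting $\kappa$ by a character of $J/J^1$ of $\ell$-power order only permutes the representations $\kappa\otimes\tau$. Since $\dim\kappa$ is a power of $p$, such a twist makes the order of $\det\kappa$ prime to $\ell$. By B.0.1, *we may and do assume that $\kappa$ is defined over $\Lambda$*.

### B.2 Supercuspidal blocks of G

**B.2.1 The finite block, and proof of (G2).** Given $b$, choose a datum and a supercuspidal $k$-representation $\tau$ of $\bar G=J/J^1$ that give a member of $b$. Then $\tau$ is the reduction of $\tau_{\chi'}$, where $\chi'$ is regular of order prime to $\ell$. Put
$$\lambda=\kappa\otimes\tau,\qquad \pi^0=\operatorname{ind}_J^{G^0}\lambda .$$
Choose $n\geq1$ such that $G_n$ lies in $J^1$ and acts trivially on $\kappa$, and put $\bar J=J/G_n$.

Let $Q_\tau$ be the projective cover of $\tau$ over $\Lambda[\bar G]$. The functor $\kappa\otimes-$ identifies $\Lambda[\bar G]$-modules with a direct factor of the category of $\Lambda[\bar J]$-modules. So $Q=\kappa\otimes Q_\tau$ is the projective cover of $\lambda$, and
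$$Z_0:=\operatorname{End}_J(Q)=\operatorname{End}_{\bar G}(Q_\tau)$$
is a local ring.

Since $\tau$ is supercuspidal, an irreducible $E$-representation of $\bar G$ whose reduction contains $\tau$ is cuspidal. Brauer reciprocity and B.1.1 therefore give
$$Q\otimes E=\bigoplus_\psi\kappa\otimes\tau_{\chi'\psi}, \tag{4}$$
where $\psi$ runs over the $N$ characters of $\mathbb F_{q^t}^\times$ of $\ell$-power order. The summands are pairwise non-isomorphic, so $Z_0\otimes E=E^N$. They all reduce to $\lambda$, so $\lambda$ is the only simple module in its block. Let $e$ be the idempotent of this block. It acts on any smooth representation of $J$, after averaging over $G_n$.

The $\Lambda$-trace of an endomorphism of a finite free $\Lambda[\bar G]$-module is divisible by $|\bar G|$. The same then holds for the direct summand $Q_\tau$. By (4), the trace of $z\in Z_0$ on $Q_\tau$ is $\dim\tau\cdot\operatorname{Tr}(z)$. Since $|\bar G|/\dim\tau$ is $q^t-1$ times a power of $p$, we get $\operatorname{Tr}(z)\in N\Lambda$. This is (G2).

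Finally, let $U$ be the unipotent radical of a proper parabolic subgroup. The representation $\operatorname{ind}_{J\cap U}^U\lambda$ is a direct summand of $\pi^0|_U$, and $\pi^0$ has no $U$-coinvariants. Hence $e_U\lambda=0$. The idempotent $e\,e_U$ thus kills every simple module, so $e\,e_U=0$. This is the hypothesis of A.2.1.

**B.2.2 Proposition.** *The functor $\operatorname{ind}_J^{G^0}$ is an equivalence from $e\Lambda[\bar J]$-modules onto a direct factor $\mathcal C^0$ of $\operatorname{Rep}_\Lambda(G^0)$. The component of $Y$ in $\mathcal C^0$ is $\operatorname{ind}_J^{G^0}(eY)$, and $\pi^0$ is the only simple object of $\mathcal C^0$.*

*Proof.* Write $\operatorname{ind}$ and $\operatorname{Ind}$ for compact and smooth induction from $J$ to $G^0$. We claim that, for every $e\Lambda[\bar J]$-module $X$,
$$\operatorname{ind}X=\operatorname{Ind}X,\qquad e\operatorname{ind}X=X .$$
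By Mackey's formula, it suffices to check two vanishing statements:

- for $B\subset G^0$ open and pro-$p$, $X^{J\cap gBg^{-1}}=0$ for $g$ outside finitely many double cosets $JgB$;
- for $g\in G^0\setminus J$, $e$ kills the functions in $\operatorname{ind}X$ supported on $JgJ$.

For $X=\lambda$, the first holds because $\pi^0$ is admissible. The second holds because a nonzero $k$-representation in the block contains $\lambda$, and $g$ does not intertwine $\lambda$.

Each module whose vanishing is asserted is an exact functor of $X$ that commutes with direct sums and is finitely generated over $\Lambda$ at $X=Q$. If it vanishes at $\lambda$, it vanishes at $Q/\ell Q$, then at $Q$ by Nakayama's lemma, and then at every $X$. This proves the claim.

For any $Y$, Frobenius reciprocity gives maps $\operatorname{ind}(eY)\to Y\to\operatorname{Ind}(eY)$. By the claim, their composite is the identity on $eY$, hence is the identity. So $Y=\operatorname{ind}(eY)\oplus Y'$ with $eY'=0$. By the two reciprocities again, there are no nonzero maps in either direction between a representation $\operatorname{ind}X$ and a representation killed by $e$. The proposition follows. ∎

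**B.2.3 Proof of (G1) and (G3).** The factor $\mathcal C^0$ consists of the representations whose simple subquotients are all isomorphic to $\pi^0$. So it has exactly $t$ conjugates under $G$, and they are mutually orthogonal. Let $\mathcal C_b$ consist of the representations of $G$ whose restriction to $G^0$ lies in the sum of these conjugates. It is a direct factor of $\operatorname{Rep}_\Lambda(G)$ that depends only on $b$, and distinct classes give orthogonal factors.

No simple $G^0$-subquotient of $\Pi/\bigoplus_b\Pi_b$ occurs in an irreducible supercuspidal $k$-representation. So $\Pi$ is supercuspidal exactly when $\Pi=\bigoplus_b\Pi_b$.

The representation $P=\operatorname{ind}_J^GQ$ lies in $\mathcal C_b$ and is finitely generated and projective. It maps nontrivially to every nonzero object of $\mathcal C_b$, because $G$ permutes the conjugates of $\mathcal C^0$ transitively. So it is a progenerator.

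Write $P=\bigoplus_jP_j$, where $P_0=\operatorname{ind}_J^{G^0}Q$ and $P_j=gP_0$ for $\deg g=j$. The part of $Z=\operatorname{End}_G(P)$ of degree $j$ is $\operatorname{Hom}_{G^0}(P_0,P_j)$. It is zero unless $t\mid j$, and it equals $Z_0$ for $j=0$. Both $P_0$ and $P_t$ are projective covers of $\pi^0$. An isomorphism between them gives a unit $T\in Z$ of degree $t$, so $Z=\bigoplus_iZ_0T^i$.

By (4) and B.2.2, $P_0\otimes E$ is the sum of the pairwise non-isomorphic irreducible representations
$$\pi^0_\psi=\operatorname{ind}_J^{G^0}(\kappa\otimes\tau_{\chi'\psi}).$$
Each is isomorphic to its conjugates under $\mathbf J$, and $\deg\mathbf J=t\mathbb Z$. So $T$ preserves each summand $\operatorname{ind}_{G^0}^G\pi_\psi^0$ of $P\otimes E$. The ring $Z_0$ acts on these summands by scalars, so it commutes with $T$. This proves (G1).

The irreducible $E$-representations in $\mathcal C_b$ now correspond to the points $x:Z\to E$. The space $\operatorname{Hom}_{G^0}(P_0,\Pi_x)$ is a line on which $Z_0$ acts through $x$. So $\Pi_x$ contains exactly one $\pi_\psi^0$, namely the one indexed by the coordinate $x|_{Z_0}$. Together with B.1.2, this proves (G3). ∎

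### B.3 Blocks of D^× and W

Let $\Gamma=D^\times$ or $W$. The group $\Gamma'$ has pro-order prime to $\ell$. The quotient $S=\Gamma^0/\Gamma'$ is a procyclic pro-$\ell$ group, isomorphic to $\mathbb Z_\ell$ if $\Gamma=W$. We choose the sign of $\deg$ so that an element of degree $j$ acts on $S$ by $s\mapsto s^{q^j}$. The Clifford theory below is classical; compare [CHT, §2.4.4] and [D, B.3].

**B.3.1 Proof of (C1) and (C2).** Irreducible representations of $\Gamma'$ over $k$ and over $E$ correspond under reduction. The stabilizer $\Gamma_\theta$ is open of finite index, and
$$\Delta=S_\theta\rtimes\varphi^{\mathbb Z},$$
where $S_\theta$ is open in $S$ and $\varphi$ acts by $s\mapsto s^{q^f}$. So $A=S_\theta/S_\theta^{\,q^f-1}$, which gives (C2).

In a finite quotient of $\Gamma_\theta\cap\Gamma^0$, the image of $\Gamma'$ is a normal Hall subgroup. So, over $E$, $\theta$ has a unique extension to $\Gamma_\theta\cap\Gamma^0$ whose determinant has order prime to $\ell$ [Is, Corollary 8.16]. By uniqueness, this extension is normalized by $\Gamma_\theta$. It therefore extends to $\Gamma_\theta$, and we can make a chosen element of degree $f$ act with determinant $1$. By B.0.1, the result is defined over $\Lambda$.

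Every smooth $\Lambda$-representation $Y$ of $\Gamma$ is the direct sum of its $\Gamma'$-isotypic parts, and $\Gamma$ permutes them. The part of type $\theta$ is $\theta\otimes\operatorname{Hom}_{\Gamma'}(\theta,Y)$, as a representation of $\Gamma_\theta$. This gives (C1). ∎

**B.3.2 Characteristic ℓ.** The normal pro-$\ell$ subgroup $S_\theta$ acts trivially on an irreducible representation of $\Delta$ over an algebraically closed field of characteristic $\ell$. Such a representation is therefore a character. So for $\Gamma=W$, every irreducible object of $\mathcal C_\theta$ over such a field has dimension $d_\theta$.

Likewise, the only simple smooth $\Lambda[S_\theta]$-module is $k$. By Clifford theory for $W'\subset W^0$, every simple $W^0$-subquotient of an object of $\mathcal C_\theta$ occurs in $\Phi_\theta(k)$.

Hence a family of rank $d$ in $\mathcal C_\theta$ is residually irreducible if and only if $d_\theta=d$. This holds as soon as the family has a fibre in characteristic $\ell$.

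**B.3.3 Proof of (C3).** An irreducible $E$-representation $M$ of $\Delta$ restricts on $S_\theta$ to the sum of the characters in one orbit of $\psi\mapsto\psi^{q^f}$. This orbit determines $M$ up to a twist by a character of $\Delta/S_\theta$, so it determines the inertial class of $\Phi_\theta(M)$. If the orbit has $a$ elements, Mackey's formula shows that $\Phi_\theta(M)|_{\Gamma^0}$ has length $af$.

The $X_i$ therefore give $N_t$ distinct orbits, each of size $a=t/f$. All $aN_t$ characters in these orbits satisfy $\psi^{q^t-1}=1$. A procyclic pro-$\ell$ group has at most $N_t$ such characters. So $a=1$, and these $N_t$ characters are exactly the characters of $A$. ∎
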